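\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title[The Connectivity Threshold for Friends-and-Strangers Graphs]
{A Short Proof of the Connectivity Threshold for Friends-and-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a graph of $n$ positions and $Y$ a graph of friendships among
$n$ people. The friends-and-strangers graph $\FS(X,Y)$ records how
placements of the people on the positions change when friends on adjacent
positions trade places.

Krishnan, and concurrently Baldissera, Dias do Couto, Griffiths, and
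Moreira, proved that for independent $X\sim\G(n,p)$ and $Y\sim\G(n,q)$ this
graph is connected with high probability once $pq\ge Cn^{-1}\log n$. We give
a short, self-contained proof, with $C=100$. In every placement we find a
person whose friends occupy a well-connected dominating set of positions,
and we show that one such person is enough to exchange two friends, wherever
they stand.
\end{abstract}

\maketitle

\section{Introduction}

The following definition is due to Defant and Kravitz \cite{DK}.

\begin{definition}
Let $X$ and $Y$ be graphs with equally many vertices. We call the vertices
of $X$ \emph{positions} and the vertices of $Y$ \emph{people}, and two
people are \emph{friends} if they are adjacent in $Y$. A \emph{placement} is
a bijection $\sigma:V(X)\to V(Y)$, in which person $a$ stands at position
$\sigma^{-1}(a)$. If friends $a$ and $b$ stand at adjacent positions, then
passing from $\sigma$ to $(a\,b)\circ\sigma$ is a \emph{friendly swap}. The
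\emph{friends-and-strangers graph} $\FS(X,Y)$ has a vertex for each
placement and an edge for each pair of placements related by a friendly
swap.
\end{definition}

As in \cite{K}, primed letters denote positions and unprimed letters denote
people. Note that $\sigma\mapsto\sigma^{-1}$ is an isomorphism from
$\FS(X,Y)$ to $\FS(Y,X)$.

When $Y$ is a star, $\FS(X,Y)$ describes a sliding puzzle on $X$, and its
components were determined by Wilson \cite{W}. More recent sufficient
conditions for connectivity involve the two minimum degrees \cite{ADK,B}, or
the maximum degree of one graph and the vertex connectivity of the other
\cite{ZYLZ}.

\subsection{Previous Probabilistic Results}
Let $X\sim\G(n,p)$ and $Y\sim\G(n,q)$ be independent Erd\H{o}s--R\'enyi
graphs. For $p=q$, Alon, Defant, and Kravitz \cite{ADK} located the
threshold for connectivity of $\FS(X,Y)$ at $n^{-1/2+o(1)}$, and
Milojevi\'c \cite{M} showed that it has order at least
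$\sqrt{n^{-1}\log n}$. Wang and Chen \cite{WC} treated unequal $p$ and $q$.
Akella and Li \cite{AL} proved that if $pq\ge100n^{-1}\log n$, then any two
placements prescribed in advance are at distance $O(n^5)$ with high
probability. Connectivity, which concerns all $n!$ placements at once, was
established for $pq\ge Cn^{-1}\log n$ by Krishnan \cite{K} and by
Baldissera, Dias do Couto, Griffiths, and Moreira \cite{BDGM}. Only the
constant can be improved: if $pq\le C'n^{-1}\log n$ for a small $C'>0$, then
$\FS(X,Y)$ is disconnected with high probability; see
\cite[Corollary~1.3]{BDGM} and the packing results of \cite{BJS}.

\subsection{Heuristic Argument}
This paragraph is motivation only. In a fixed placement, the friends of a
given person occupy about $nq$ random positions, which span a subgraph of
$X$ with average degree about $npq$. If $npq$ is a large multiple of
$\log n$, then with probability at least $1-1/n$ this set is well connected
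and dominates $X$, so the person can travel almost anywhere. The chance that
all $n$ people fail should then be at most about $n^{-n}$, which is much
smaller than $1/n!$. Hence every placement should have such a traveler. The
point of this paper is that essentially nothing more is needed.

\subsection{Main Result}
We give a new proof of the theorem of \cite{K,BDGM}.

\begin{theorem}\label{thm:main}
Suppose that $p=p(n)$ and $q=q(n)$ satisfy
\[
pq\ge 100\,\frac{\log n}{n}.
\]
Then, for independent $X\sim\G(n,p)$ and $Y\sim\G(n,q)$, the graph
$\FS(X,Y)$ is connected with high probability.
\end{theorem}

We have not tried to optimize the constant. Apart from Markov's inequality
and one Chernoff bound, the proof quotes no results.

\begin{remark}\label{rem:credit}
The closest earlier argument is Krishnan's \cite{K}, and we take several
ideas from it. These are moving one person while protecting others, letting
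a central person walk among their friends to transport a helper, and beating
the $n!$ placements by combining Markov's inequality with independent trials
of the center. The pattern of moving, swapping, and undoing the moves also
appears there, and is traced to Bangachev \cite{B}. Reducing connectivity to
single exchanges goes back to \cite{ADK}. Akella and Li \cite{AL} exchange
two friends by applying Wilson's theorem to the neighborhood of one of them.

The simplification comes from two changes. First, \cite{K} exchanges two
\emph{neighbors} along an odd cycle of $X$. This calls for short odd cycles
through all edges, a diameter estimate for random graphs, and about
$\log n/\log\log n$ protected people. We exchange two \emph{friends} using a
triangle of $Y$, and never protect more than four people. Second, \cite{K}
builds two new arms for every step of every person who is moved, using
admissible partitions and a friendship between two large sets of candidate
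helpers. We use a single center for the whole exchange, so there are no arms
or partitions, and no helpers to match. We also need none of the expansion
estimates and auxiliary embeddings of \cite{BDGM}; for an account of these
see \cite[Section~1.3]{K}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural, $n$ is assumed to be large, and \emph{with high
probability} means with probability $1-o(1)$. We use the following notation.
\begin{itemize}
\item $G[U]$ is the subgraph of $G$ induced on $U$, and $N_G[v]$ consists of
$v$ and its neighbors.
\item A graph is \emph{$5$-connected} if it has at least six vertices and
stays connected whenever at most four of them are removed.
\item An \emph{$r$-random subset} of a set contains each element
independently with probability $r$.
\end{itemize}

\begin{lemma}[Chernoff bound; see {\cite[Theorem 2.1]{JLR}}]\label{lem:chernoff}
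A binomial random variable with mean $\mu$ is at most $\mu/2$ with
probability at most $e^{-\mu/8}$.
\end{lemma}

We need one routine fact about each of the two random graphs.

\begin{lemma}\label{lem:common}
If $nq^2\ge100\log n$, then with high probability any two people in
$Y\sim\G(n,q)$ have at least three common friends.
\end{lemma}

\begin{proof}
For a given pair, the number of common friends is binomial with mean
$(n-2)q^2\ge50\log n$. By Lemma~\ref{lem:chernoff}, it is less than three
with probability at most $n^{-6}$. There are fewer than $n^2$ pairs.
\end{proof}

\begin{definition}
A set $W\subseteq V(X)$ is a \emph{backbone} of $X$ if $X[U]$ is
$5$-connected for every $U$ with $W\subseteq U\subseteq V(X)$.
\end{definition}

Thus a backbone is a robust kind of connected dominating set, and every
superset of a backbone is a backbone.

\begin{lemma}\label{lem:backbone}
Let $X\sim\G(n,p)$, and let $W$ be an $r$-random subset of $V(X)$
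independent of $X$. If $npr\ge50\log n$, then $W$ is a backbone of $X$ with
probability at least $1-3n^{-5}$.
\end{lemma}

\begin{proof}
Since $nr\ge50\log n$, Lemma~\ref{lem:chernoff} gives $|W|\ge nr/2\ge20$
except with probability at most $n^{-6}$. Fix such a $W$.

If $W$ is not a backbone, then $X[U\setminus D]$ is disconnected for some
$U\supseteq W$ and some $D$ with $|D|\le4$. One of its components contains
at most half of $W\setminus D$. The vertex set $S$ of this component is
nonempty, has no edge to $W\setminus(D\cup S)$, and satisfies
\[
|W\setminus(D\cup S)|\ge\frac{|W|-4}{2}\ge\frac{2|W|}{5}\ge\frac{nr}{5}.
\]
For any fixed $D$ and $S$ with $|W\setminus(D\cup S)|\ge nr/5$, the
probability that $S$ has no edge to $W\setminus(D\cup S)$ is at most
$e^{-p|S|nr/5}\le n^{-10|S|}$. There are at most $n^4$ choices of $D$ and at
most $n^s$ choices of $S$ of size $s$. So $W$ fails to be a backbone with
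probability at most $n^4\sum_{s\ge1}n^{-9s}\le2n^{-5}$.
\end{proof}

\section{Relays}\label{sec:relays}

This section is deterministic. Let $G$ be a graph of positions and $H$ a
graph of people, with equally many vertices. A \emph{relay} in $H$ is a path
$y_0y_1y_2y_3y_4$ on five distinct people such that $y_0$ is a friend of
everyone outside the path and $y_2$ is a friend of $y_4$. See
Figure~\ref{fig:relay}. The idea is that $y_0$ moves freely, and each later
person on the path advances by having the previous one stand in front of
them.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[v/.style={circle,fill,inner sep=2pt}]
\node[v,label=below:{$y_0$}] (c) at (0,0) {};
\node[v,label=below:{$y_1$}] (f) at (1.6,0) {};
\node[v,label=below:{$y_2$}] (h) at (3.2,0) {};
\node[v,label=right:{$y_3$}] (a) at (4.6,0.7) {};
\node[v,label=right:{$y_4$}] (b) at (4.6,-0.7) {};
\draw[thick] (c)--(f)--(h)--(a)--(b)--(h);
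\foreach \t in {130,155,180,205,230}{
  \draw (c)--(\t:1.3);
  \fill (\t:1.3) circle (1.5pt);
}
\node[left] at (-1.5,0) {everyone else};
\end{tikzpicture}
\caption{The friendships required by a relay.}
\label{fig:relay}
\end{figure}

\begin{lemma}\label{lem:move}
Let $G$ be $5$-connected, let $y_0\cdots y_4$ be a relay in $H$, and let
$0\le i\le3$. Consider any placement and any position $x'$ occupied by none
of $y_{i+1},\dots,y_4$. Then $y_i$ can be brought to $x'$ by friendly swaps
involving none of $y_{i+1},\dots,y_4$. If $i\ge1$, this can be done so that
$y_i$ swaps only with $y_{i-1}$.
\end{lemma}

\begin{proof}
We use induction on $i$. As $G$ is $5$-connected, some path leads from the
position of $y_i$ to $x'$ and avoids the positions of $y_{i+1},\dots,y_4$.
We advance $y_i$ along this path one step at a time. At each step, the next
position $z'$ is occupied by none of $y_i,\dots,y_4$. If $i=0$, the occupant
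of $z'$ is therefore a friend of $y_0$, and we swap the two. If $i\ge1$, the
induction hypothesis brings $y_{i-1}$ to $z'$ by swaps involving none of
$y_i,\dots,y_4$, and we then swap $y_{i-1}$ with $y_i$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Let $G$ be $5$-connected and let $y_0\cdots y_4$ be a relay in $H$. Then
every placement $\rho$ lies in the same component of $\FS(G,H)$ as
$(y_3\,y_4)\circ\rho$.
\end{lemma}

\begin{proof}
Write $\tau=(y_3\,y_4)$. Use Lemma~\ref{lem:move} with $i=3$ to bring $y_3$
to a position adjacent to that of $y_4$. This gives a walk
$\rho=\rho_0,\rho_1,\dots,\rho_m$ in $\FS(G,H)$ during which $y_4$ never
moves and $y_3$ swaps only with $y_2$. We claim that
\[
\rho_0,\ \rho_1,\ \dots,\ \rho_m,\
\tau\circ\rho_m,\ \dots,\ \tau\circ\rho_1,\ \tau\circ\rho_0
\]
is also a walk. The middle step swaps the friends $y_3$ and $y_4$, who are
on adjacent positions in $\rho_m$. If $\rho_j$ and $\rho_{j+1}$ differ by
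swapping $u$ and $v$, then $\tau\circ\rho_j$ and $\tau\circ\rho_{j+1}$
differ by swapping $\tau(u)$ and $\tau(v)$ on the same two positions. The
pair $\{\tau(u),\tau(v)\}$ equals $\{u,v\}$ unless $\{u,v\}=\{y_2,y_3\}$, in
which case it equals $\{y_2,y_4\}$. Either way it is a pair of friends.
\end{proof}

Lemma~\ref{lem:exchange} is also a special case of a general theorem of
Zhao, You, Lin, and Zhang \cite{ZYLZ}, whose proof uses Wilson's theorem.
The direct argument above makes both unnecessary here. We now return to $X$
and $Y$.

\begin{definition}
A person $c$ is a \emph{hub} of a placement $\sigma$ if
$\sigma^{-1}(N_Y[c])$ is a backbone of $X$.
\end{definition}

\begin{proposition}\label{prop:criterion}
Suppose that any two people have at least three common friends and that
every placement has at least four hubs. Then $\FS(X,Y)$ is connected.
\end{proposition}

\begin{proof}
The graph $Y$ is connected, so the transpositions $(a\,b)$ of pairs of
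friends generate all permutations of $V(Y)$. It therefore suffices to join
$\sigma$ to $(a\,b)\circ\sigma$ for every placement $\sigma$ and all friends
$a,b$.

Choose a common friend $h$ of $a$ and $b$, then a hub $c\notin\{a,b,h\}$ of
$\sigma$, and then a common friend $f\notin\{a,b\}$ of $c$ and $h$. Put
\[
T=N_Y[c]\cup\{h,a,b\},\qquad H=Y[T],\qquad G=X[\sigma^{-1}(T)].
\]
Then $c,f,h,a,b$ is a relay in $H$. The set $\sigma^{-1}(T)$ contains a
backbone, so $G$ is $5$-connected. Lemma~\ref{lem:exchange}, applied to the
restriction of $\sigma$ to $V(G)$, gives friendly swaps within $T$ whose net
effect is to exchange $a$ and $b$. Performed in $\FS(X,Y)$, these swaps take
$\sigma$ to $(a\,b)\circ\sigma$.
\end{proof}

\section{Endgame}\label{sec:endgame}

From now on, $X$, $Y$, $p$, and $q$ are as in Theorem~\ref{thm:main}.

\subsection{Finding hubs}
To make the trials of different people independent, we use the standard
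device of generating $Y$ from a random directed graph.

\begin{lemma}\label{lem:hubs}
With high probability, every placement has at least four hubs.
\end{lemma}

\begin{proof}
Define $r\in[0,1]$ by $(1-r)^2=1-q$. Then $r\ge q/2$, so $npr\ge50\log n$.
Independently of $X$ and of one another, let each person $c$ pick an
$r$-random subset $F_c$ of $V(Y)$. Declare distinct people $c$ and $d$ to be
friends if $d\in F_c$ or $c\in F_d$. The resulting graph has distribution
$\G(n,q)$, so we may take it to be $Y$. Since $F_c\subseteq N_Y[c]$, the
person $c$ is a hub of $\sigma$ whenever $\sigma^{-1}(F_c)$ is a backbone.

Let $\beta(X)$ be the probability, given $X$, that an $r$-random subset of
$V(X)$ is not a backbone. Lemma~\ref{lem:backbone} says that
$\mathbb E\,\beta(X)\le3n^{-5}$. By Markov's inequality, $\beta(X)\le1/n$
with high probability. Fix such an $X$.

For a fixed placement $\sigma$, the $n$ sets $\sigma^{-1}(F_c)$ are
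independent $r$-random subsets of $V(X)$. If $\sigma$ has at most three
hubs, then some $n-3$ of these sets are not backbones. Hence the probability
that some placement has at most three hubs is at most
\[
n!\binom n3\beta(X)^{n-3}\le\frac{n!}{n^n}\,n^6=o(1).\qedhere
\]
\end{proof}

\subsection{Completing the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\FS(X,Y)\cong\FS(Y,X)$, we may assume that $q\ge p$, and so
$nq^2\ge100\log n$. By Lemmas~\ref{lem:common} and~\ref{lem:hubs}, both
hypotheses of Proposition~\ref{prop:criterion} hold with high probability.
\end{proof}

\begin{remark}
The proof also bounds the diameter. If $L_i$ is the largest number of swaps
used in Lemma~\ref{lem:move} for $y_i$, then $L_0\le n-1$ and
$L_i\le(n-1)(L_{i-1}+1)$, so $L_3<n^4$. Exchanging two friends thus takes at
most $2n^4$ swaps. Any transposition can be written as
$(u\,v)=(u\,h)(v\,h)(u\,h)$ with $h$ a common friend of $u$ and $v$, and any
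permutation is a product of fewer than $n$ transpositions. So under the
hypothesis of Theorem~\ref{thm:main}, $\FS(X,Y)$ has diameter at most $6n^5$
with high probability. This extends the $O(n^5)$ bound of Akella and Li
\cite{AL} from a prescribed pair of placements to all pairs simultaneously.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AL}
A.~Akella and R.~Li,
\emph{Diameter bounds for friends-and-strangers graphs},
arXiv:2509.23511.

\bibitem{ADK}
N.~Alon, C.~Defant, and N.~Kravitz,
\emph{Typical and extremal aspects of friends-and-strangers graphs},
J. Combin. Theory Ser. B \textbf{158} (2023), 3--42.

\bibitem{BDGM}
B.~Baldissera, G.~Dias do Couto, S.~Griffiths, and L.~Moreira,
\emph{The connectivity threshold for friends and strangers graphs},
arXiv:2611.05254.

\bibitem{B}
K.~Bangachev,
\emph{On the asymmetric generalizations of two extremal questions on
friends-and-strangers graphs},
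European J. Combin. \textbf{104} (2022), 103529.

\bibitem{BJS}
B.~Bollob\'as, S.~Janson, and A.~Scott,
\emph{Packing random graphs and hypergraphs},
Random Structures Algorithms \textbf{51} (2017), 3--13.

\bibitem{DK}
C.~Defant and N.~Kravitz,
\emph{Friends and strangers walking on graphs},
Combin. Theory \textbf{1} (2021); arXiv:2009.05040.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski,
\emph{Random Graphs}, Wiley, 2000.

\bibitem{K}
N.~Krishnan,
\emph{Tight probabilistic aspects of friends-and-strangers graphs},
arXiv:2611.27207.

\bibitem{M}
A.~Milojevi\'c,
\emph{Connectivity of old and new models of friends-and-strangers graphs},
Adv. in Appl. Math. \textbf{155} (2024); arXiv:2210.03864.

\bibitem{WC}
L.~Wang and Y.~Chen,
\emph{Connectivity of friends-and-strangers graphs on random pairs},
Discrete Math. \textbf{346} (2023); arXiv:2208.00801.

\bibitem{W}
R.~M.~Wilson,
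\emph{Graph puzzles, homotopy, and the alternating group},
J. Combin. Theory Ser. B \textbf{16} (1974), 86--96.

\bibitem{ZYLZ}
X.~Zhao, L.~You, J.~Lin, and X.~Zhang,
\emph{The connectedness of friends-and-strangers graphs about graph
parameters and others},
arXiv:2504.00373.

\end{thebibliography}

\end{document}
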